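\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
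\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}

\title[A criterion for regularity of quotients]
{A criterion for the regularity of quotients of Drinfeld modular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kondo and Yasuda proved that the quotient of a Drinfeld modular scheme by
a group of matrices is regular if the group is defined by a separate
congruence for each entry.

We treat the groups defined by arbitrary linear congruences, in every
rank and at every level. The quotient is regular if and only if the
lattice spanned by the matrices $g-1$ is defined, in a suitable basis, by
a separate condition on each column. We also determine the singular
locus. The main step is to classify the lattices which give finite flat
subgroup schemes in a power of the universal formal module.
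\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorem and applications}
Let $A$ be the ring of functions, regular away from one closed point, on
a smooth projective geometrically irreducible curve over a finite field.
Let $N$ be a torsion $A$-module with at most $d$ generators. Kondo and
Yasuda \cite{KY} introduced the moduli scheme $\cM^d_N$ of Drinfeld
modules of rank $d$ with structure of level $N$. Their main theorem
states that, in the presence of an auxiliary level, $\cM^d_N/H$ is
regular for every \emph{admissible} subgroup $H\subset\Aut_A(N)$. These
are the subgroups given, at each prime $\wp$ and in suitable coordinates,
by congruences $g_{ij}\equiv\delta_{ij} \bmod \wp^{m_{ij}}$.

We replace this sufficient condition by a necessary and sufficient one,
and we allow the congruences to relate different entries. Call $H$
\emph{linear} if
\[
H=\{g\in\Aut_A(N)\mid g-1\in\mathfrak h\}
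\]
for some $A$-submodule $\mathfrak h\subset\End_A(N)$. Besides the
admissible subgroups, this class contains the unit group of every
$A$-subalgebra and the simultaneous stabilizer of every family of
submodules and elements of $N$. The following is a special case of
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
Let $N=(\wp^{-n}/A)^d\oplus N_2$, where $\wp\notin\Supp N_2$ and
$|\Supp N_2|\ge2$. Let $F$ be the fraction field of the completion
$A_\wp$. Let $H\subset\GL_d(A/\wp^n)$ be linear, and let
$\fa\subset M_d(A_\wp)$ be the $A_\wp$-span of the $g-1$, for $g$ in the
inverse image of $H$ in $\GL_d(A_\wp)$. Then $\cM^d_N/H$ is regular if
and only if there are a basis $e_1,\dots,e_d$ of $F^d$ and lattices
$L_1,\dots,L_d\subset F^d$ such that
\[
\fa=\{X\in M_d(F)\mid Xe_j\in L_j\text{ for }1\le j\le d\}.
\]
\end{thm}

For an admissible subgroup, every $L_j$ is spanned by multiples of
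$e_1,\dots,e_d$. Thus the ``if'' part contains the theorem of \cite{KY},
and it gives new regular quotients already in rank two
(Section~\ref{sec:rank two}). The ``only if'' part is the harder one. It
shows, when $|A/\wp|>2$, that the unit group of an order gives a regular
quotient exactly when the order contains $d$ nonzero orthogonal
idempotents. It also shows that generation by reflections does not imply
regularity, even for $d=2$. Theorem~\ref{thm:main} determines in addition
all the singular points. It also covers a wider class of groups, in which
only the radical is required to be linear.

For elliptic curves, sufficient conditions are due to Katz and Mazur
\cite[Thm 7.5.1]{KM}, and Edixhoven and Parent \cite{EP} construct regular
models for Cartan subgroups of prime level. Bieker \cite{Bi} proves
regularity for Drinfeld shtukas of level $\Gamma_0(\wp^n)$. The closest
precedent for our converse that we know is Nakajima's theorem \cite{Na}.
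It characterizes the $p$-subgroups of $\GL_d(\F_p)$ with polynomial
invariants by a similar condition on a basis, and so concerns the case
$n=1$, $A/\wp=\F_p$. For $n>1$ the action on the local parameters is no
longer linear.

We do not classify all subgroups with regular quotient. For $n=1$ that
would amount to finding all subgroups of $\GL_d(A/\wp)$ with polynomial
invariants. For arbitrary $H$ we prove a geometric criterion
(Proposition~\ref{prop:criterion}), and we show that
Theorem~\ref{thm:intro} is false if the hypothesis on $H$ is dropped. We
also answer the question of \cite[Rmk 6.1.2]{KY} in the negative. See
Section~\ref{sec:limits}.

\subsection{Outline of proof}
Let $G$ be the universal formal module with Drinfeld level structure. The
orbit of the level structure under $H$ is a finite set of sections of
$G^d$. The quotient is regular at the supersingular points exactly when
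the schematic closure of this set is flat. Using idempotents, we write
the orbit as a product of two sets. The first is handled by Dickson's
theorem, as the Levi factor is in \cite{KY}. The second is a translate of
a finite submodule of some $G^m$.

It remains to decide when the closure of such a submodule is flat. We
prove that this happens only for the obvious reason, so that the quotient
of $G^m$ is then a product of one-dimensional formal modules. The key
point is that a nonzero torsion section of the quotient cannot vanish on
all the curves along which $G$ has height $d-1$. We obtain this by
estimating one leading coefficient in two ways. A computation on one of
these curves then produces a one-dimensional formal submodule, which we
split off.

\subsection{Organization}
Section~\ref{sec:formal} collects facts on formal modules and on closures
of sets of torsion sections. Section~\ref{sec:flat} classifies flat
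lattices. These two sections hold over any nonarchimedean local field.
Section~\ref{sec:linear} introduces our classes of subgroups, with
examples. The main theorem and its consequences are stated in
Section~\ref{sec:main}, and the proof is completed in
Section~\ref{sec:proof}.

\section{Formal $\cO$-modules with level structure}\label{sec:formal}

Let $F$ be a nonarchimedean local field with ring of integers $\cO$,
uniformizer $\pi$, normalized valuation $\val$, and residue field
$\kappa$ of order $q$. Let $V$ be an $F$-vector space of dimension
$d\ge1$ and let $\Lambda\subset V$ be a lattice. For a lattice
$L\subset V$ define $\ell(L)$ by
$q^{\ell(L)}=[L:L\cap\Lambda]/[\Lambda:L\cap\Lambda]$. We write $a\sim b$
if $a$ and $b$ differ by a unit factor.

\subsection{Definitions}
\begin{defn}
A \emph{tower} for $(V,\Lambda)$ consists of flat local homomorphisms
$R_1\to R_2\to\cdots$ of complete regular local $\cO$-algebras of
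dimension $d$, a one-dimensional formal $\cO$-module $G$ over $R_1$, and
compatible $\cO$-linear maps
\[
\psi:\pi^{-n}\Lambda/\Lambda\to G(R_n)=\mathfrak m_{R_n}.
\]
We require that $\psi$ sends a basis to a regular system of parameters,
and that $[\pi](X)\sim\prod_{l\in\pi^{-1}\Lambda/\Lambda}(X-\psi(l))$.
\end{defn}

Drinfeld's deformation rings of height $d$ form a tower
\cite[Prop.\ 4.3]{Dr}, which we call \emph{universal}. We write $R=R_n$,
where $n$ is large and is increased whenever necessary. By faithful
flatness this does not affect the flatness of any module.

We have $\psi(v)-\psi(v')\sim\psi(v-v')$. By induction on $k$ we get
$[\pi^k](X)\sim\prod_{l\in\pi^{-k}\Lambda/\Lambda}(X-\psi(l))$, and hence
\begin{equation}\label{eq:product}
\psi(\pi^kv)\sim\prod_{l\in\pi^{-k}\Lambda/\Lambda}\psi(v+l).
\end{equation}

\begin{lem}\label{lem:height}
Let $\fq\subset R$ be a prime ideal. Any submodule of
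$\pi^{-n}\Lambda/\Lambda$ which $\psi$ maps into $\fq$ is generated by at
most $\hgt\fq$ elements.
\end{lem}
\begin{proof}
The least number $r$ of generators is the dimension of the $\pi$-torsion.
So $\fq\cap R_1$ contains $r$ members of a regular system of parameters.
Going down gives $\hgt\fq\ge r$.
\end{proof}

\subsection{Strata}
Let $W\subset V$ be a subspace of dimension $h$, and put
$\Lambda_W=\Lambda\cap W$. The set $\psi(\pi^{-n}\Lambda_W/\Lambda_W)$
generates a prime ideal $\fp_W$ of height $h$. The scheme
$C_W=\Spec R/\fp_W$ is regular, and we denote its generic point by
$\eta_W$. Lemma~\ref{lem:height} gives
\begin{equation}\label{eq:kernel}
\psi(v)\in\fp_W\iff v\in W+\Lambda .
\end{equation}
The primes $\fp_W$ at successive levels lie over one another, by going
down. If $W\ne0$, the completed local rings at these primes, with the
same formal module law and the restriction of $\psi$, form a tower for
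$(W,\Lambda_W)$. Indeed, the factors $X-\psi(l)$ with $l\notin W+\Lambda$
become units. We call it the \emph{localized tower}.

\subsection{Flat subsets}\label{sec:flat subsets}
Let $Y$ be an $F$-vector space of dimension $m$, and let
$\Omega\subset V\otimes Y$ be nonempty, compact and open. Call a lattice
$M\subset Y$ \emph{small} if $\Omega+\Lambda\otimes M=\Omega$. For such
an $M$, each $a\in\Omega/(\Lambda\otimes M)$ gives a section $\psi(a)$ of
$G\otimes_\cO M\cong G^m$. Let $Z(\Omega)$ be the schematic closure of
the union of these sections. Its ring is the finite local $R$-subalgebra
of $\Map(\Omega/(\Lambda\otimes M),R)$ generated by the $m$ coordinates.
Its formation commutes with flat base change.

\begin{defn}
The set $\Omega$ is \emph{flat} if $Z(\Omega)$ is flat over $R$. A
lattice $\fa\subset V\otimes Y$ is \emph{split} if
$\fa=\bigoplus_jL_j\otimes f_j$ for some basis $f_1,\dots,f_m$ of $Y$ and
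some lattices $L_j\subset V$.
\end{defn}

We will use the following observation on isogenies, that is, finite flat
homomorphisms of formal groups. Let $Z$ be the closure of a finite set of
sections, and let $Z'$ be its inverse image under an isogeny. The ring of
$Z'$ is free over that of $Z$. So $Z'$ is the closure of its generic
fibre, and it is flat over $R$ if and only if $Z$ is. Apply this to
$G\otimes M'\to G\otimes M$ for $M'\subset M$. Counting sections shows
that $Z(\Omega)$ for $M'$ is the inverse image of $Z(\Omega)$ for $M$. In
particular, flatness does not depend on $M$. It is also invariant under
translation.

For a lattice $\fa\subset V\otimes Y$ we put $\fa_W=\fa\cap(W\otimes Y)$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item A product $\Omega_1\times\Omega_2\subset V\otimes(Y_1\oplus Y_2)$
is flat if and only if both factors are flat.
\item A split lattice is flat.
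\item If $\Omega$ is flat and contains $0$, then the $\cO$-span of
$\Omega$ is spanned by pure tensors.
\item Let $\fa$ be a flat lattice and $W\neq0$. Then $\fa_W$ is flat for
the localized tower, and the closed fibre of $Z(\fa_W)$ is the identity
component of $Z(\fa)_{\eta_W}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If both factors are flat, then $Z(\Omega_1)\times Z(\Omega_2)$ is
flat, so it is the closure of its generic fibre. Conversely, the
projection $Z(\Omega_1\times\Omega_2)\to Z(\Omega_i)$ has a section. So
the ring of $Z(\Omega_i)$ is a direct summand of the ring of
$Z(\Omega_1\times\Omega_2)$ as an $R$-module.

(2) By (1) we may assume $m=1$. The closure is then defined by the monic
polynomial $\prod_a(X-\psi(a))$.

(3) The local scheme $Z(\Omega)$ is Cohen--Macaulay. By Hartshorne's
connectedness theorem \cite{Ha}, any two of its irreducible components
are joined by a chain of components in which consecutive members meet in
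codimension one. The components are the sections $\psi(a)$. If $\psi(a)$
and $\psi(a')$ meet over a prime of height one, then
Lemma~\ref{lem:height} shows that $a-a'$ is a pure tensor modulo
$\Lambda\otimes M$. Since $\Lambda\otimes M$ lies in $\Omega$ and is
spanned by pure tensors, the claim follows.

(4) Over the completed local ring at $\fp_W$, the scheme $Z(\fa)$ is a
disjoint union of local schemes. The one through the origin is the
closure of the sections which vanish at $\eta_W$. By \eqref{eq:kernel}
these are the $\psi(a)$ with $a\in\fa_W$.
\end{proof}

\subsection{Quotients}\label{sec:quotients}
Let $\fa$ be a flat lattice. Then $Z(\fa)$ is an $\cO$-submodule scheme,
because its generic fibre is one. The quotient
$G_\fa=(G\otimes M)/Z(\fa)$ is a formal $\cO$-module of dimension $m$,
and its formation commutes with base change. Indeed, $R[[X_1,\dots,X_m]]$
is finite flat over the ring of invariants
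\cite[Exp.\ V, Thm 4.1]{SGA3}, so the latter is $R$-flat with regular
closed fibre, and is therefore a power series ring. The quotient does not
depend on $M$.

For $a\in V\otimes Y$, let $\psi_\fa(a)$ be the image of $\psi(a)$ in
$G_\fa(R)$. Every geometric point of $Z(\fa)$ lies on one of its
sections, so \eqref{eq:kernel} gives
\begin{equation}\label{eq:vanish}
\psi_\fa(a)\text{ vanishes on }C_W\iff a\in\fa+W\otimes Y .
\end{equation}
If $\fb\subset\fa$ is another flat lattice, we have an isogeny
$G_\fb\to G_\fa$ of degree $[\fa:\fb]$. Over $\eta_W$ its kernel has
$[\fa+W\otimes Y:\fb+W\otimes Y]$ geometric points. Hence, if
$\fb_W=\fa_W$, the kernel is \'etale at $\eta_W$ and the tangent map is
invertible there.

\section{Flat lattices}\label{sec:flat}

\subsection{}
This section proves the converse of Lemma~\ref{lem:basic}(2).

\begin{thm}\label{thm:flat}
In any tower, a lattice $\fa\subset V\otimes Y$ is flat if and only if it
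is split.
\end{thm}

We use induction on $d$ and, for fixed $d$, on $m$. If $d=1$ or $m\le1$,
every lattice is split. For the rest of the section let $d,m\ge2$, let
$\fa$ be flat, and put $Z=Z(\fa)$. By Lemma~\ref{lem:basic}(4) and
induction, $\fa_W$ is split for all $0\ne W\subsetneq V$.

\subsection{The closed fibre}
A \emph{valuation} on $Y$ is a function $\alpha$, real valued away from
$0$ and with $\alpha(0)=\infty$, such that
$\alpha(cu)=\val(c)+\alpha(u)$ and
$\alpha(u+u')\ge\min(\alpha(u),\alpha(u'))$. A basis $(g_i)$ is
\emph{orthogonal} if $\alpha(\sum c_ig_i)=\min\alpha(c_ig_i)$ for all
$c_i\in F$. Any two valuations have a common orthogonal basis. Under a
change of orthogonal basis, $\sum\alpha(g_i)$ changes by the valuation of
the determinant. For these two facts see \cite[\S1]{GI}. The definitions
also give, for two valuations $\alpha$ and $\beta$,
\begin{equation}\label{eq:min}
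\min_{u\ne0}(\alpha-\beta)(u)=\min_i(\alpha-\beta)(g_i)
\quad\text{if $(g_i)$ is orthogonal for $\beta$.}
\end{equation}

Let $G_0$ and $Z_0$ be the closed fibres. For $M$ small and
$0\ne u\in M$, let $q^{d\gamma(u)}$ be the rank of the inverse image of
$Z_0$ under
\[
G_0\to G_0\otimes M,\qquad X\mapsto X\otimes u .
\]
This does not depend on $M$. The isogeny $[\pi]$ has degree $q^d$, and
the finite subgroup schemes of $G_0$ are totally ordered by inclusion.
Hence $\gamma$ extends to a valuation on $Y$.

The same definition, for $\fa_W$ and the localized tower, gives a
valuation $\gamma_W$ for each $W$ with $0<h=\dim W<d$. Write
$\fa_W=\bigoplus L_j\otimes f_j$. Then $Z(\fa_W)$ is a product, so
$(f_j)$ is orthogonal for $\gamma_W$ and $h\gamma_W(f_j)=\ell(L_j)$,
where $\ell$ is taken relative to $\Lambda_W$. By the rule for a change
of orthogonal basis,
\begin{equation}\label{eq:index}
[\fa_W:\Lambda_W\otimes M]=q^{h\sum_i\gamma_W(g_i)}
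\end{equation}
whenever the small lattice $M$ has a basis $(g_i)$ orthogonal for
$\gamma_W$.

Call a linear form $\lambda:V\to F$ \emph{primitive} if
$\lambda(\Lambda)=\cO$. It induces a map $\lambda:V\otimes Y\to Y$, and
we put $\alpha_\lambda(u)=\max\{k\mid u\in\pi^k\lambda(\fa)\}$.

\begin{lem}\label{lem:fibre}
Let $\lambda$ be primitive with kernel $W$, and let $(g_i)$ be orthogonal
for both $\gamma_W$ and $\alpha_\lambda$. Then $(g_i)$ is orthogonal for
$\gamma$, and
\[
d\gamma(g_i)=(d-1)\gamma_W(g_i)+\alpha_\lambda(g_i).
\]
Moreover, on the closed fibre of $G_\fa$ the series $[\pi]$ has no terms
of degree less than $q^d$.
\end{lem}
\begin{proof}
Scale the $g_i$ so that they span a small lattice $M$, and let $b_i$ be
the right hand side of the formula. Let $Z_i$ be the intersection of
$Z_{\eta_W}$ with the factor $G\otimes g_i$. By
Lemma~\ref{lem:basic}(4), its identity component has rank
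$q^{(d-1)\gamma_W(g_i)}$. By \eqref{eq:kernel}, the group of geometric
points of $Z_{\eta_W}$ is $\lambda(\fa)/M$, and $q^{\alpha_\lambda(g_i)}$
of them lie in $Z_i$. So $Z_i$ has rank $q^{b_i}$. By \eqref{eq:index}
the rank of $Z$ is
\[
[\fa_W:\Lambda_W\otimes M]\,[\lambda(\fa):M]=q^{\sum b_i}.
\]
Therefore $Z_{\eta_W}=\prod Z_i$.

Now $C_W$ is the spectrum of a discrete valuation ring, and $Z$ is flat.
So $Z|_{C_W}$ is the product of the closures of the $Z_i$, which are
flat. Hence $Z_0$ is a product of subgroup schemes of $G_0$ of ranks
$q^{b_i}$. This gives the assertions on $\gamma$. It also shows that the
closed fibre of $G_\fa$ is a product of one-dimensional formal modules on
which $[\pi]$ has degree $q^d$.
\end{proof}

\subsection{Torsion sections on the curves of height $d-1$}

\begin{prop}\label{prop:hyperplane}
Let $a\in V\otimes Y$. If $\lambda(a)\in\lambda(\fa)$ for all primitive
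$\lambda$, then $a\in\fa$.
\end{prop}
\begin{proof}
Suppose $a\notin\fa$. Choose $W$ of the largest possible dimension $h$
such that $a\notin\fa+W\otimes Y$. By hypothesis $h\le d-2$. Throughout
the proof, all functions are restricted to $C_W$. Let $x=(x_1,\dots,x_m)$
be the coordinates of $\psi_\fa(a)$. By \eqref{eq:vanish} we have
$x\ne0$, while $x$ vanishes on each divisor $C_{W'}$ with $W'\supset W$
and $\dim W'=h+1$.

\smallskip\noindent\emph{Step 1: choice of a divisor.}
For a subspace $W_1$, let $t_{W_1}$ be the product of the $\psi(l)$ with
$l\in\pi^{-1}\Lambda/\Lambda$ and $l\notin W_1+\Lambda$. By
\eqref{eq:product}, $t_W$ is a unit times a product of functions
$\psi(v)$ with $v$ of exact order $\pi^n$ modulo $W+\Lambda$. Such a
function is an equation of $C_{W+Fv}$. So the prime divisors of $t_W$ are
the finitely many $C_{W'}$. Choose $W'$ for which
\[
\theta=\min_i\frac{\ord_{W'}x_i}{\ord_{W'}t_W}>0
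\]
is smallest, where $\ord_{W'}$ is the order along $C_{W'}$. Since $C_W$
is normal, there is an integer $b>0$ with $b\theta\in\mathbb Z$ such that
\begin{equation}\label{eq:divides}
t_W^{b\theta}\text{ divides }x_i^b\text{ for all }i.
\end{equation}
Neither $\theta$ nor \eqref{eq:divides} changes when $n$ is increased. We
fix $W'$ and put $C'=C_{W'}$ and $Q=q^{h+1}$. Note that $Q<q^d$.

\smallskip\noindent\emph{Step 2: an isogeny which is \'etale along $C'$.}
Write $\fa_{W'}=\bigoplus L_j\otimes f_j$, with the $f_j$ scaled to span
a small lattice. Put $\fb=\bigoplus(L_j+\Lambda)\otimes f_j$ and
$n_j=[L_j:\Lambda_{W'}]$. Then $\fb\subset\fa$ and $\fb_{W'}=\fa_{W'}$.
We have $G_\fb=\prod G_j$, where $G\to G_j$ is given by a unit times
$\prod_{l\in L_j/\Lambda_{W'}}(X-\psi(l))$. By
Section~\ref{sec:quotients}, the tangent matrix $D$ of
$\iota:G_\fb\to G_\fa$ is invertible at $\eta_{W'}$. Let $r_j$ be the
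$j$-th row of $D^{-1}$.

Changing $a$ modulo $\fa$, we may write $a=\sum a_j\otimes f_j$ with
$a_j\in W'$. Then $x=\iota(\xi)$, where
\begin{equation}\label{eq:xi}
\xi_j\sim\prod_{l\in L_j/\Lambda_{W'}}\psi(a_j+l).
\end{equation}
Every $\xi_j$ vanishes along $C'$. We now fix $n$, large enough for all
these objects to be defined.

Let $w$ be the valuation of the function field of $C'$ given by the order
at the closed point. For a vector or a matrix, $w$ denotes the minimum
over the entries. Put $\tau=w(t_{W'})>0$ and $c=\ord_{W'}t_W$. For a
nonzero rational function $y$ on $C_W$ put
\[
\nu_1(y)=\frac{\ord_{W'}y}{c},\qquad
\nu_2(y)=\frac1c\,w\bigl((y^c\,t_W^{-\ord_{W'}y})|_{C'}\bigr).
\]
Then $\nu=(\nu_1,\nu_2)$ is a valuation with values in $\mathbb Q^2$,
ordered lexicographically. It is the composite of $\ord_{W'}$ and $w$,
normalized so that $\nu(t_W)=(1,0)$. It is nonnegative on regular
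functions, so $\nu(x_i)\ge(\theta,0)$ by \eqref{eq:divides}.

We have $x\equiv D\xi$ modulo $(\xi_1,\dots,\xi_m)^2$. Hence
$\min_j\nu_1(\xi_j)=\theta$. Fix $j$ with $\nu_1(\xi_j)=\theta$. Then
$\nu_1(\xi_j-r_jx)>\theta$, so $\nu(\xi_j)=\nu(r_jx)$. Writing a bar for
restriction to $C'$, we conclude that
\begin{equation}\label{eq:row}
\nu_2(\xi_j)\ge w(\bar r_j).
\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound.}
On $C'$, the series $[\pi]$ of $G$ is a unit times $t_{W'}X^Q$ up to
terms of higher degree, and $G\to G_i$ is a unit times $X^{n_i}$. So the
series $[\pi]$ of $G_i$ begins with $t_iX^Q$, where $w(t_i)=n_i\tau$.
Over the function field of $C'$, which has positive characteristic,
$\iota$ is an isomorphism of formal modules. Therefore the series $[\pi]$
of $G_\fa|_{C'}$ begins with $TX^{(Q)}$, where
\[
T=\bar D\,\mathrm{diag}(t_1,\dots,t_m)\,(\bar D^{-1})^{(Q)}
\]
and $(Q)$ denotes raising each entry to the $Q$-th power. The entries of
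$T$ are coefficients of $[\pi]$, so they are regular on $C'$. They vanish
at the closed point by Lemma~\ref{lem:fibre}, because $Q<q^d$. Thus
$w(T)>0$. From $t_j\bar r_j^{(Q)}=\bar r_jT$ we obtain
$n_j\tau+Qw(\bar r_j)>w(\bar r_j)$. Together with \eqref{eq:row} this
gives
\begin{equation}\label{eq:lower}
(Q-1)\nu_2(\xi_j)+n_j\tau>0.
\end{equation}

\smallskip\noindent\emph{Step 4: an upper bound.}
Let $v\in W'$ have exact order $\pi^k$, with $k\ge1$, in
$W'/(W+\Lambda_{W'})\cong F/\cO$. Up to a unit, the function $\psi(v)$ on
$C_W$ depends only on $k$. Put $s_k=\nu_2(\psi(v))$. For $k=1$ we have
$t_W\sim t_{W'}\psi(v)^{Q-q^h}$, so $s_1=-\tau/(Q-q^h)$.

For $k\ge2$, apply \eqref{eq:product} to $\psi(\pi v)$. The $Q$ factors
with $l\in W'+\Lambda$ are unit multiples of $\psi(v)$. The product of
the others restricts to $t_{W'}$ on $C'$. Hence $s_{k-1}=Qs_k+\tau$. It
follows that
\[
(Q-1)s_k+\tau=Q^{1-k}\bigl((Q-1)s_1+\tau\bigr)\le0
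\qquad\text{for all }k\ge1.
\]
Since $\xi_j\ne0$, this applies to each of the $n_j$ factors in
\eqref{eq:xi}. Summing, we get $(Q-1)\nu_2(\xi_j)+n_j\tau\le0$, which
contradicts \eqref{eq:lower}.
\end{proof}

\subsection{A submodule of dimension one}

\begin{lem}\label{lem:line}
There is a nonzero $f\in Y$ such that the lattice
$L=\{v\in V\mid v\otimes f\in\fa\}$ satisfies $\ell(L)\ge d\gamma(f)$.
\end{lem}
\begin{proof}
Fix $0\ne e\in V$, and put
$\alpha_e(u)=\max\{k\mid e\otimes u\in\pi^k\fa\}$.
Proposition~\ref{prop:hyperplane} shows that
\[
\alpha_e(u)=\min_{\lambda\text{ primitive}}
\bigl(\alpha_\lambda(u)+\val\lambda(e)\bigr).
\]
Let $\mu$ be the minimum of $\alpha_e-\gamma$. Then there is a primitive
$\lambda$, with $s=\val\lambda(e)$ finite, such that the minimum of
$\alpha_\lambda-\gamma$ is at most $\mu-s$.

Let $W$ be the kernel of $\lambda$ and take $(g_i)$ as in
Lemma~\ref{lem:fibre}. By that lemma and \eqref{eq:min}, some $g_i$
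satisfies
\[
(d-1)(\gamma-\gamma_W)(g_i)=(\alpha_\lambda-\gamma)(g_i)\le\mu-s .
\]
Write $\fa_W=\bigoplus L_j\otimes f_j$. The basis $(f_j)$ is orthogonal
for $\gamma_W$. By \eqref{eq:min} again, some $f=f_j$ satisfies
$(d-1)(\gamma-\gamma_W)(f)\le\mu-s$. For this $f$, the lattice $L$
contains $L_j\oplus\pi^{-\alpha_e(f)}\cO e$. Therefore
\[
\ell(L)\ge(d-1)\gamma_W(f)+\alpha_e(f)-s
\ge(d-1)\gamma(f)+\alpha_e(f)-\mu\ge d\gamma(f).\qedhere
\]
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Take $f$ and $L$ as in Lemma~\ref{lem:line}, and write $Y=Ff\oplus Y'$.
After scaling $f$, choose a small lattice $M=\cO f\oplus M'$ with
$M'\subset Y'$. The finite scheme $Z_1=Z\cap(G\otimes f)$ contains
$Z(L\otimes f)$, which is flat of rank $q^{\ell(L)}$. The closed fibre of
$Z_1$ has rank $q^{d\gamma(f)}\le q^{\ell(L)}$. By Nakayama's lemma,
\begin{equation}\label{eq:Z1}
Z\cap(G\otimes f)=Z(L\otimes f).
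\end{equation}
So $Z/Z_1$ is finite flat. Its map to $G\otimes M'$ has trivial kernel,
and hence is a closed immersion. It follows that the projection $\fa'$ of
$\fa$ to $V\otimes Y'$ is flat. By induction on $m$ we can write
$\fa'=\bigoplus L_j\otimes f_j$.

Fix $j$. There is an $\cO$-linear map $\chi:L_j\to V/L$ defined by the
condition $v\otimes f_j+\chi(v)\otimes f\in\fa$. For $v\neq0$, the
corresponding section of $Z$ lies in $G\otimes f$ at the point
$\eta_{Fv}$. By \eqref{eq:Z1} and \eqref{eq:kernel},
\[
\chi(v)\in(Fv+L)/L .
\]
Choose a basis $v_1,\dots,v_d$ of $L_j$ such that the $\pi^{k_i}v_i$ form
a basis of $L$, with $k_1\ge k_i$ for all $i$. Write $\chi(v_i)=c_iv_i$
and, for $i>1$, write $\chi(v_1+v_i)=c_i'(v_1+v_i)$. Then
$c_i'\equiv c_1\bmod\pi^{k_1}\cO$ and $c_i'\equiv c_i\bmod\pi^{k_i}\cO$.
So $c_i\equiv c_1\bmod\pi^{k_i}\cO$, and $\chi(v)=c_1v$ for all
$v\in L_j$. Thus $f_j'=f_j+c_1f$ satisfies $L_j\otimes f_j'\subset\fa$.
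Doing this for each $j$, we obtain
$\fa=(L\otimes f)\oplus\bigoplus_jL_j\otimes f_j'$.
\end{proof}

\section{Linear subgroups}\label{sec:linear}

\subsection{}\label{sec:hull}
Let $K\subset\GL(\Lambda)$ be a closed subgroup. Let $\fa(K)$ be the
$\cO$-span of $K-1$. It is closed under multiplication, because
$(g-1)(g'-1)=(gg'-1)-(g-1)-(g'-1)$. It need not contain $1$.

Let $J(K)$ be its radical, that is, the inverse image of the largest
nilpotent ideal of $\fa(K)/\pi\fa(K)$. Then $\bar\fa(K)=\fa(K)/J(K)$ is a
semisimple $\kappa$-algebra, possibly zero. Let $P(K)$ be the direct sum
of its simple modules, one from each isomorphism class. An element
$g\in K$ acts on $P(K)$ as $1+\overline{(g-1)}$.

\begin{defn}
The group $K$ is \emph{linear} if $K=(1+\fb)\cap\GL(\Lambda)$ for some
$\cO$-submodule $\fb\subset\End(\Lambda)$. It is \emph{almost linear} if
$1+J(K)\subset K$.
\end{defn}

For a linear group we may take $\fb=\fa(K)$. The elements of $J(K)$ are
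topologically nilpotent. So, for $a\in\fa(K)$, the matrix $1+a$ is
invertible as soon as $1+\bar a$ is invertible in $\bar\fa(K)$. Hence a
linear group is almost linear and maps onto $\bar\fa(K)^\times$.

The inverse image $K$ of a completely reducible subgroup of
$\GL(\Lambda/\pi\Lambda)$ is also almost linear, since in this case
$J(K)=\pi\End(\Lambda)$.

For an open subgroup $K$ and a subspace $0\ne W\subset V$, put
\[
K_W=\{g\in K\mid(g-1)V\subset W\}.
\]
We have $K_V=K$, and $K_W$ is linear if $K$ is. The set $K_W-1$ is
compact and open in $\Hom(V,W)=W\otimes V^*$, and $\fa(K_W)$ is a lattice
in this space. This lattice is split exactly when it has the form
$\{X\mid Xe_j\in L_j\text{ for all }j\}$ for a basis $(e_j)$ of $V$.
Equivalently, it is stable under right multiplication by the $d$
projectors attached to some basis of $V$.

\subsection{Examples: admissible subgroups}\label{sec:admissible}
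Suppose that, in some basis of $\Lambda$, the group $K$ consists of the
$g\in\GL(\Lambda)$ with $g_{ij}-\delta_{ij}\in\pi^{m_{ij}}\cO$, where
$m_{ij}\ge0$. We claim that $\fa(K)$ is spanned by multiples of the
matrix units $E_{ij}$, and so is split.

It contains $\pi^{m_{ij}}E_{ij}$ unless $i=j$ and $m_{ii}=0$, in which
case it contains $\pi E_{ii}$. So it suffices to show that
$E_{ii}\in\fa(K)$ if some $g\in K$ has $g_{ii}\not\equiv1\bmod\pi$. If
$g_{ii}$ is a unit, then $1+(g_{ii}-1)E_{ii}\in K$. Otherwise a unit term
in the expansion of $\det g$ has a cycle through $i$ of length at least
two. The matrix units along this cycle lie in $\fa(K)$, and their product
is $E_{ii}$.

\subsection{Examples: rank two}\label{sec:rank two}
Let $\Lambda=\cO^2$, and consider the lattices
\[
\mathfrak r=\left\{\pi\begin{pmatrix}a&0\\a&b\end{pmatrix}\right\}
+\pi^2M_2(\cO),\qquad
\fs=\left\{\pi\begin{pmatrix}a&c\\c&b\end{pmatrix}\right\}
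+\pi^2M_2(\cO),
\]
where $a,b,c$ run over $\cO$. Both $1+\mathfrak r$ and $1+\fs$ are linear
groups.

The lattice $\mathfrak r$ is split. However, $1+\mathfrak r$ is not
conjugate in $\GL_2(F)$ to a group as in Section~\ref{sec:admissible}.
Otherwise some idempotent $\eps$ of rank one would satisfy
$\mathfrak r\eps\subset\mathfrak r$ and
$\eps\mathfrak r\subset\mathfrak r$. The first inclusion makes $\eps$
integral and diagonal modulo $\pi$. The second then makes it scalar
modulo $\pi$, which is impossible.

The lattice $\fs$ is not split, since $\fs X\subset\fs$ implies
$X\in\cO+\pi M_2(\cO)$.

\section{Main Theorem and its applications}\label{sec:main}

\subsection{}\label{sec:setup}
We work under the hypotheses on the level of \cite[Thm 6.1.1]{KY}. Let
$N=N_1\oplus N_2$ be a torsion $A$-module with at most $d$ generators,
where $N_1$ and $N_2$ are nonzero and have disjoint supports. Let
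$U\subset\Spec A$ be open, and assume that $|\Supp N_2|\ge2$ or
$\Supp N_2\not\subset U$. Then the moduli schemes $\cM^d_{N_2,U}$ and
$\cM^d_{N,U}$ over $U$ exist and are regular \cite[Prop.\ 4.2.1]{KY}. Let
$H\subset\Aut_A(N_1)$ be any subgroup. It acts freely away from
$\Supp N_1$, so $\cM^d_{N,U}/H$ is regular there.

Embed $N_1$ in $\wt N_1=(I^{-1}/A)^d$, where $I$ is the annihilator of
$N_1$. Let $\wt H$ be the group of automorphisms of $\wt N_1$ which
preserve $N_1$ and induce on it an element of $H$. Put
$\wt\cM=\cM^d_{\wt N_1\oplus N_2,U}$. By \cite[\S8.6]{KY}, applied one
prime at a time,
\[
\cM^d_{N,U}/H=\wt\cM/\wt H .
\]

Fix $\wp\in U\cap\Supp N_1$. Take $\cO=A_\wp$, $\Lambda=\cO^d$ and
$V=F^d$, and identify the $\wp$-primary part of $\wt N_1$ with
$\pi^{-n}\Lambda/\Lambda$. Let $K\subset\GL(\Lambda)$ be the inverse
image of the subgroup of $\wt H$ which acts trivially on the other
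primary parts. If $H$ is linear, so is $K$. If $H$ is admissible, $K$ is
as in Section~\ref{sec:admissible} (see \cite[\S8.6]{KY}).

Lift a closed point of the quotient above $\wp$ to a point of
$\wt\cM(\bar\kappa)$. There the kernel of the level structure on
$\pi^{-n}\Lambda/\Lambda$ is $\pi^{-n}\Lambda_W/\Lambda_W$, for some
subspace $W\neq0$ whose dimension is the height of the Drinfeld module.
We say that the closed point has \emph{type} $W$. The subspace $W$ is not
unique in general. The supersingular points are those of type $V$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Suppose that $K$ is linear. Then $\cM^d_{N,U}/H$ is regular at all
points above $\wp$ if and only if $\fa(K)$ is split. More precisely, it
is regular at a closed point of type $W$ if and only if $\fa(K_W)$ is
split.
\item Suppose that $K$ is almost linear. Then $\cM^d_{N,U}/H$ is regular
at all points above $\wp$ if and only if $\fa(K)$ is split and
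$\Sym_\kappa(P(K))^K$ is a polynomial ring. Otherwise it is singular at
every supersingular point above $\wp$.
\end{enumerate}
\end{thm}

The representation $P(K)$ is semisimple. The irreducible groups with
polynomial invariants were determined by Kemper and Malle \cite{KeM}.

\subsection{Applications}
By Section~\ref{sec:admissible}, Theorem~\ref{thm:main} contains
\cite[Thm 6.1.1]{KY}. The group $1+\mathfrak r$ of
Section~\ref{sec:rank two} gives a regular quotient which is not covered
there.

\begin{cor}
Suppose that $q>2$ and that $K=\mathfrak A^\times$ for an order
$\mathfrak A\subset M_d(\cO)$. Then $\cM^d_{N,U}/H$ is regular above
$\wp$ if and only if $\mathfrak A$ contains $d$ nonzero orthogonal
idempotents. For $d=2$ this means that $\mathfrak A$ is an Eichler order.
\end{cor}
\begin{proof}
The group $K$ is linear. Choose $c\in\cO^\times$ with
$c-1\in\cO^\times$. Since $c\in K$, we have
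$1\in\fa(K)\subset\mathfrak A$. So if $\fa(K)$ is split, it contains the
projectors attached to a basis. Conversely, an idempotent
$\eps\in\mathfrak A$ lies in $\fa(K)$, because $1+(c-1)\eps\in K$. Hence
$\fa(K)\eps\subset\fa(K)$.
\end{proof}

Call $g\in\Aut_A(N_1)$ a \emph{reflection} if $(g-1)N_1$ is cyclic.

\begin{cor}
Let $d=2$ and $N_1=(A/\wp^2)^2$, where $\wp\in U$. There is a subgroup
$H$ generated by reflections such that $\cM^2_{N,U}/H$ is singular.
\end{cor}
\begin{proof}
Take $K=1+\fs$. Modulo $\pi^2$ it is generated by the reflections
$1+\pi c\,v\,{}^tv$, where $c\in\cO$ and $v\in\cO^2$.
\end{proof}

\subsection{Remarks on the hypotheses}\label{sec:limits}

\begin{rmk}
Suppose $n=1$. The completed local ring at a supersingular point is
$\bar\kappa[[x_1,\dots,x_d]]$, with the linear action of
$\GL_d(\kappa)$. By Proposition~\ref{prop:criterion}, the quotient is
regular above $\wp$ if and only if the image of $K$ in $\GL_d(\kappa)$
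has polynomial invariants. A classification for all $H$ would therefore
include that of all such linear groups over $\kappa$.
\end{rmk}

\begin{rmk}
For general $K$, regularity does not force $\fa(K)$ to be split. Let
$d=2$ and $\kappa\supset\F_4=\F_2(\omega)$. Let $S$ be the $\F_2$-span of
$\omega E_{11}$, $\omega^2E_{22}$ and $\sum_{i,j}E_{ij}$, and put
$K=1+\pi S+\pi^2M_2(\cO)$. Then $\fa(K)=\fs$.

Use an additive coordinate on $G$ in which $\psi$ is $\kappa$-linear, and
let $x,y$ be the values of $\psi$ on the standard basis of
$\pi^{-1}\Lambda/\Lambda$. Then $Z(K-1)$ is the closure of the eight
sections
\[
(X_1,X_2)=\bigl(c_1\omega x+c_3(x+y),\ c_2\omega^2y+c_3(x+y)\bigr),
\qquad c_i\in\F_2 .
\]
Put $\Phi=X_1^2+\omega xX_1$. These sections satisfy
\[
\Phi\cdot\bigl(\Phi+(x+y)(\omega^2x+y)\bigr)=0,\qquad
X_2^2+\omega^2yX_2=\omega\Phi .
\]
The two equations define a finite flat scheme of rank $8$, which must be
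$Z(K-1)$. So the quotient is regular above $\wp$ by
Proposition~\ref{prop:criterion}. Related phenomena are known for linear
actions over fields that are not prime: see Stong's example in \cite{CW},
and \cite{An}.
\end{rmk}

\begin{rmk}
The auxiliary level cannot be omitted. Let $A=\F_r[T]$, $N=(A/\wp)^d$,
$U=\Spec A\setminus\{\wp\}$ and $H=\Aut_A(N)$. This is an instance of the
case left open in \cite[Rmk 6.1.2]{KY}. The quotient $\cM^d_{N,U}/H$ is
the coarse moduli scheme. Normalizing the leading coefficient of the
action of $T$ to be $1$ identifies it with
$U\times(\mathbb A^{d-1}/\mu_s)$, where $s=(r^d-1)/(r-1)$ and the weights
are $(r^i-1)/(r-1)$ for $1\le i<d$ (see \cite{Po}). The first and the
last weight are prime to $s$. So for $d\ge3$ no nontrivial element fixes
a hyperplane, and the quotient is singular by purity of the branch locus.
\end{rmk}

\section{Proof of Main Theorem}\label{sec:proof}

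We keep the notation of Section~\ref{sec:setup}. Flatness of a subset of
$W\otimes V^*$ refers to the universal tower for $(W,\Lambda_W)$.

\subsection{A descent lemma}
The following is a form of descent along a finite flat equivalence
relation. We include the short proof.

\begin{lem}\label{lem:descent}
Let $\Gamma$ be a finite group of automorphisms of a regular local ring
$S$ which is finite over $S^\Gamma$. Let $B\subset\Map(\Gamma,S)$ be the
$S$-subalgebra generated by the functions $\sigma\mapsto\sigma(b)$, for
$b\in S$. Then $S^\Gamma$ is regular if and only if $B$ is flat over $S$.
\end{lem}
\begin{proof}
By Galois theory, $B$ has rank $|\Gamma|$ and is the quotient of
$S\otimes_{S^\Gamma}S$ by its torsion. If $S^\Gamma$ is regular, then $S$
is free over it, and so $B$ is free over $S$.

Conversely, suppose that $B$ is flat, hence free. By Nakayama's lemma it
has a basis of functions $\sigma\mapsto\sigma(b_i)$. For $b\in S$ there
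are then unique $a_i\in S$ such that $\sigma(b)=\sum a_i\sigma(b_i)$ for
all $\sigma$. Applying an element of $\Gamma$ to these equations and
using uniqueness, we get $a_i\in S^\Gamma$. So $(b_i)$ is a basis of $S$
over $S^\Gamma$, and regularity descends.
\end{proof}

\subsection{Reduction to flatness}

\begin{prop}\label{prop:criterion}
Let $H$ be arbitrary. Then $\cM^d_{N,U}/H$ is regular at a closed point
of type $W$ if and only if $K_W-1$ is flat. It is regular at all points
above $\wp$ if and only if $K-1$ is flat.
\end{prop}
\begin{proof}
Let $z\in\wt\cM(\bar\kappa)$ be a lift at which the level structure has
kernel $\pi^{-n}\Lambda_W/\Lambda_W$. Let $\wh R$ be the completed strict
henselization at $z$, and let $\Gamma\subset\wt H$ be the stabilizer of
$z$. We must decide when $\wh R^\Gamma$ is regular.

A Drinfeld module with structure of level $N_2$ has no nontrivial
automorphism. So $g$ fixes $z$ if and only if the image of $g-1$ lies in
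$\pi^{-n}\Lambda_W/\Lambda_W$. Since $K+\pi^n\End(\Lambda)=K$, it follows
that $\Gamma$ is the image of $K_W$ modulo $\pi^n$.

Let $b_1,\dots,b_d$ be a basis of $\pi^{-n}\Lambda$, and write $\psi$
also for the universal level structure over $\wh R$. The scheme $\wt\cM$
is a closed subscheme of the $d$-th power of the universal Drinfeld
module over the moduli scheme without the $\wp$-part of the level. So
$\wh R$ is generated over $\wh R^\Gamma$ by the coordinates of the
$\psi(b_j)$. Subtracting constants, we see that the algebra $B$ of
Lemma~\ref{lem:descent} is generated by the functions
$g\mapsto\psi((g-1)b_j)$.

By \cite[Prop.\ 4.5 and \S5C]{Dr}, the ring $\wh R$ is a power series
ring over the ring $R_n$ of the universal tower for $(W,\Lambda_W)$. The
formal module and the restriction of $\psi$ to
$\pi^{-n}\Lambda_W/\Lambda_W$ are pulled back from $R_n$. Hence $\Spec B$
is the base change to $\wh R$ of $Z(K_W-1)$, formed with
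$M=\pi^n\Hom(\Lambda,\cO)$. Lemma~\ref{lem:descent} now gives the first
assertion.

For the second we use the openness of the regular locus, as in \cite{KM}
and \cite{KY}. There is a supersingular point $z$ above $\wp$ by
\cite[Prop.\ 7.4.1]{KY}, so the flatness of $K-1$ is necessary. Suppose
that $K-1$ is flat, and let $W\ne0$. The locus in $\wt\cM$ where the
kernel is exactly $\pi^{-n}\Lambda_W/\Lambda_W$ is locally closed. It has
$z$ in its closure, since it contains the image of the point $\eta_W$ of
the completion at $z$. So it contains a closed point whose image in the
quotient is regular. Thus $K_W-1$ is flat for every $W\neq0$, and the
quotient is regular at all closed points above $\wp$.
\end{proof}

\subsection{Idempotents}\label{sec:idempotents}
We prove the following in this subsection and the next.

\begin{prop}\label{prop:groups}
Suppose that $K'=K_W$ is almost linear. Then $K'-1$ is flat if and only
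if $\fa(K')$ is split and $\Sym_\kappa(P(K'))^{K'}$ is a polynomial ring.
If $\fa(K')$ is split, then $\bar\fa(K')$ is a product of matrix algebras
over $\kappa$.
\end{prop}

Write $\fa$, $J$, $\bar\fa$ and $P=\bigoplus P_i$ for the objects
attached to $K'$, with the $P_i$ simple. If $\fa$ is split, it is spanned
by maps of rank one. The same holds if $K'-1$ is flat, by
Lemma~\ref{lem:basic}(3). So we may assume that $\fa$ is spanned by maps
of rank one.

Lift a decomposition of the identity of $\bar\fa$ into primitive
idempotents to orthogonal idempotents $\eps_1,\dots,\eps_r\in\fa$, with
sum $\eps$. The local ring $\eps_j\fa\eps_j$ is spanned by maps of rank
at most one, and one of these must be a unit in it. So $\eps_j$ has rank
one and $\eps_j\fa\eps_j=\cO\eps_j$. Therefore
$\bar\fa=\prod_i\End_\kappa(P_i)$.

If $\eps_j$ and $\eps_{j'}$ belong to the same factor, then $\eps_j=ab$
and $\eps_{j'}=ba$ for some $a\in\eps_j\fa\eps_{j'}$ and
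$b\in\eps_{j'}\fa\eps_j$. So we can choose nonzero vectors
$e_j\in\eps_jV\subset W$ such that the lattices
\[
L_j=\fa e_j,\qquad L_j'=Je_j=JL_j
\]
in $W$ depend only on the factor to which $\eps_j$ belongs. The quotient
$L_j/L_j'$ is the corresponding $P_i$, and the classes
$\bar e_1,\dots,\bar e_r$ form a basis of $P$.

The decomposition $V=\bigoplus_jFe_j\oplus(1-\eps)V$ induces a
decomposition of $V^*$, and an identification
$\Hom(V,W)=W^r\times\Hom((1-\eps)V,W)$. Put $\fa_2=\fa(1-\eps)$, which is
contained in $J$. We have $K'+J=K'(1+J)=K'$. Hence
\[
\fa=\Bigl(\prod_jL_j\Bigr)\times\fa_2,\qquad
J=\Bigl(\prod_jL_j'\Bigr)\times\fa_2,\qquad
K'-1=\bigl(\Omega-(e_j)_j\bigr)\times\fa_2,
\]
where $\Omega=\{(ge_1,\dots,ge_r)\mid g\in K'\}$. By
Lemma~\ref{lem:basic} and Theorem~\ref{thm:flat}, the lattice $\fa_2$ is
flat if and only if $\fa$ is flat, that is, split. So $K'-1$ is flat if
and only if $\fa$ is split and $\Omega$ is flat.

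\subsection{The semisimple part}\label{sec:semisimple}
The next lemma completes the proof of Proposition~\ref{prop:groups}. Let
$\Gamma$ be the image of $K'$ in $\GL(P)$.

\begin{lem}\label{lem:semisimple}
The set $\Omega$ is flat if and only if $\Sym_\kappa(P)^\Gamma$ is a
polynomial ring.
\end{lem}
\begin{proof}
Multiplying all the $e_j$ by one power of $\pi$, we may assume that
$\Lambda_W\subset L_j'$ for all $j$. Since $F$ has positive
characteristic, we may take $G$ to be the additive formal group, with
$\kappa\subset\cO$ acting by scalars \cite[\S2.2]{KY}. As in \cite{KY},
consider the $\kappa$-linear polynomials
\[
\phi_j(X)=\prod_{l\in L_j'/\Lambda_W}(X-\psi(l)).
\]
The maps $\phi_j\circ\psi$ induce a $\kappa$-linear map
$P\to\mathfrak m_R$. It extends to a local homomorphism
$\rho:\bar\kappa[[P]]\to R$, where $\bar\kappa[[P]]$ is the completed
symmetric algebra of $P\otimes\bar\kappa$.

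We claim that $\rho$ is flat. Let $\fq$ be a prime containing all the
$\rho(\bar e_j)$. Then $\fq$ contains $\psi(w_j)$ for some
$w_j\in e_j+L_j'$. Choose $g\in1+J$ with $ge_j=w_j$ for all $j$. If
$\sum c_jw_j\in\Lambda_W$ with $c_j\in\cO$, then
\[
c_je_j\in\eps_jg^{-1}\Lambda_W\subset\eps_jL_j'=\pi\cO e_j .
\]
So the submodule of $W/\Lambda_W$ generated by the $w_j$ needs $r$
generators, and $\hgt\fq\ge r$ by Lemma~\ref{lem:height}. Hence the
$\rho(\bar e_j)$ form a regular sequence, which proves the claim.

The set $\Omega$ is a union of cosets of $\prod L_j'$, indexed by
$\Gamma$. By Section~\ref{sec:flat subsets}, $Z(\Omega)$ is the inverse
image, under the isogeny $(\phi_1,\dots,\phi_r)$, of the closure of the
sections $(\rho(\sigma\bar e_j))_j$ for $\sigma\in\Gamma$, and it is flat
if and only if this closure is. The closure is the base change along
$\rho$ of $\Spec B$, where $B$ is the algebra of Lemma~\ref{lem:descent}
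for $\Gamma$ acting on $\bar\kappa[[P]]$. So $\Omega$ is flat if and only
if $\bar\kappa[[P]]^\Gamma$ is regular. This ring is the completion of
the graded ring $\Sym_\kappa(P)^\Gamma\otimes\bar\kappa$ at its vertex.
It is regular exactly when $\Sym_\kappa(P)^\Gamma$ is a polynomial ring.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) follows from Proposition~\ref{prop:criterion} and from
Proposition~\ref{prop:groups} with $W=V$.

For part (1), let $K$ be linear. Then each $K_W$ is linear, and hence
almost linear. Suppose that $\fa(K_W)$ is split. By
Section~\ref{sec:hull} and the last assertion of
Proposition~\ref{prop:groups}, the group $K_W$ acts on $P=\bigoplus P_i$
through the full group $\prod_i\GL_\kappa(P_i)$. Dickson's theorem
\cite{Di} states that $\Sym_\kappa(P_i)^{\GL(P_i)}$ is a polynomial ring.
So the condition on invariants in Proposition~\ref{prop:groups} holds
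automatically, and $K_W-1$ is flat if and only if $\fa(K_W)$ is split.
Proposition~\ref{prop:criterion} now gives both assertions of (1).
\end{proof}

\end{document}
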